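\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem{thmA}{Theorem}
\newtheorem{corA}[thmA]{Corollary}
\renewcommand{\thethmA}{\Alph{thmA}}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\SL{\mathrm{SL}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Strong Massey vanishing and roots of unity in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and $p$ an odd prime. We determine the integers $n$ for which every $n$-fold Massey product of classes in $H^1(K,\FF_p)$ with trivial consecutive cup products contains zero. This was known for all $n$ when $K$ has no primitive $p$-th root of unity. We prove that for every other number field it holds for $n\le 4$ and fails for $n\ge 6$, and that it fails for $n=5$ exactly when $p=3$ and $K$ has no primitive ninth root of unity. We also show that, for every prime $p$, the mod $p$ Galois cochain algebra of a global field of characteristic different from $p$ is not formal.
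\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime and let $K$ be a field of characteristic different from $p$, with absolute Galois group $\Gamma_K$. For $n\ge 3$ and $\chi_1,\dots,\chi_n\in H^1(K,\FF_p)$, the Massey product $\langle\chi_1,\dots,\chi_n\rangle$ is a subset of $H^2(K,\FF_p)$. It is \emph{defined} if it is non-empty, and it \emph{vanishes} if it contains $0$. It can be defined only if
\[
\chi_1\cup\chi_2=\chi_2\cup\chi_3=\dots=\chi_{n-1}\cup\chi_n=0.
\]
We call a sequence satisfying these equations \emph{admissible}. The field $K$ has the \emph{strong $n$-fold Massey property at $p$} if the Massey product of every admissible sequence of length $n$ vanishes. Equivalently, cup products are the only obstruction to finding a unipotent representation of $\Gamma_K$ of dimension $n+1$ over $\FF_p$ with a prescribed superdiagonal.

Min\'a\v{c} and T\^an \cite{MT2} proved this property for Demushkin groups and raised the question of its validity for other Galois groups. We study the question for number fields.

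\subsection{History}
Hopkins and Wickelgren \cite{HoW} proved that triple Massey products modulo $2$ over global fields vanish whenever they are defined, and they asked whether Galois cochain algebras are formal. Min\'a\v{c} and T\^an \cite{MT1} conjectured that a defined Massey product of classes of degree one always vanishes. Harpaz and Wittenberg \cite{HW2} proved this conjecture for number fields, for all $n$ and $p$.

The strong property was established by P\'al and Szab\'o \cite{PSz} for fields of virtual cohomological dimension at most $1$. It does not hold in general. Harpaz and Wittenberg found that the mod $2$ product $\langle 34,2,17,34\rangle$ is not defined over $\QQ$ (see \cite[Example A.15]{GMT}). Merkurjev and Scavia \cite{MS} gave counterexamples with $n=4$ for every $p$, over function fields constructed for the purpose. In the positive direction, Maire, Min\'a\v{c}, Ramakrishna and T\^an \cite{MMRT} proved that a number field with no primitive $p$-th root of unity has the strong $n$-fold Massey property at $p$ for every $n$. Their proof adapts the Scholz--Reichardt method, and it leaves open the case of number fields which contain such a root of unity.

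Formality implies the strong property, so the counterexamples above also disprove formality for the fields concerned. Positselski \cite{P} showed that formality fails for certain local fields.

\subsection{Aim and Setup}
Our aim is to decide, for every number field, every odd prime and every $n$, whether the strong $n$-fold Massey property holds. Most of the work takes place under the following assumptions.

\begin{setup}\label{basic}
The prime $p$ is odd, $K$ is a global field of characteristic different from $p$, and $K$ contains a primitive $p$-th root of unity $\zeta_p$.
\end{setup}

The counterexamples need only class field theory, and they apply to global function fields too. The positive results are for number fields, and they rely on two theorems of Harpaz and Wittenberg, recalled as Theorems~\ref{HWdefined} and~\ref{HWsuper}.

\subsection{Main Results}

\begin{thmA}[see Theorems~\ref{six}, \ref{five} and \ref{positive}]\label{thma}
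Let $K$ be a number field, $p$ an odd prime and $n\ge 3$. Let $m$ be the number of roots of unity of $p$-power order in $K$. Then $K$ has the strong $n$-fold Massey property at $p$ if and only if one of the following holds:
\begin{enumerate}
\item $m=1$,
\item $m=3$ and $n\le 4$,
\item $m>3$ and $n\le 5$.
\end{enumerate}
\end{thmA}

The case $m=1$ is the theorem of \cite{MMRT}, and the case $n=3$ is contained in \cite{HW2}. We do not treat $p=2$ in Theorem~\ref{thma}. As an explicit instance of the theorem, let $K=\QQ(\zeta_3)$ and $p=3$, and identify elements of $K^\times$ with their Kummer characters. Then the sequence $(55,10,10,10,55)$ is admissible, and its Massey product is not defined (Remark~\ref{example}).

In positive transcendence degree the property fails even without roots of unity. For example, it fails for $\QQ(t)$ at every odd prime.

\begin{corA}\label{corb}
Let $p$ be odd and let $F$ be a finitely generated field of characteristic $0$. Then the following are equivalent:
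\begin{enumerate}
\item $F$ has the strong $n$-fold Massey property at $p$ for all $n\ge 3$,
\item $F$ has the strong $6$-fold Massey property at $p$,
\item $F$ is a number field with no primitive $p$-th root of unity.
\end{enumerate}
\end{corA}

Recall that a differential graded algebra is \emph{formal} if a chain of quasi-isomorphisms connects it to its cohomology algebra. The next theorem answers the question of Hopkins and Wickelgren for all global fields. It allows $p=2$.

\begin{thmA}\label{thmc}
Let $p$ be any prime and let $K$ be a global field of characteristic different from $p$. Then the algebra $C^*(\Gamma_K,\FF_p)$ of continuous cochains is not formal.
\end{thmA}

In particular, for odd $p$ the algebra $C^*(\Gamma_\QQ,\FF_p)$ is not formal, although the Massey product of every admissible sequence vanishes over $\QQ$.

\subsection{Sketch of the proofs of main results}
Our counterexamples have the shapes $(c,b,a,a,b,c)$ and $(c,a,a,a,c)$. Suppose that a defining system exists. Comparing two symmetrically placed entries produces a global character $\theta$. We then show that $c\cup\theta$ has exactly one non-zero local invariant, which contradicts the reciprocity law. In length $6$ this invariant is, up to sign, twice a triple symbol of the kind studied by R\'edei \cite{R} and by Amano, Mizusawa and Morishita \cite{AMM}. In length $5$ it is the local obstruction to lifting $a$ to $\ZZ/9\ZZ$.

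For the positive results we follow the strategy of \cite{HW2}. A Massey product vanishes when a certain homogeneous space has a rational point, and the only obstruction to such a point comes from the Brauer group. In length $5$ we prove that this Brauer group is constant, except for sequences of the shape $(c,a,a,a,c')$ with $c'$ in the span of $a$ and $c$. For those sequences we construct a defining system directly when $m>3$.

\subsection{Structure of the paper}
Section~\ref{unipsec} translates Massey products into matrices. Section~\ref{prelimsec} contains the local and global lemmas. The Brauer group is computed in Section~\ref{splitsec}, and the main results are proved in Section~\ref{mainsec}.

\subsection{Notation}
All cochains and homomorphisms are continuous. A \emph{character} is a homomorphism to $\FF_p$, and $K_a$ is the extension of $K$ cut out by a character $a$. For functions $f,g:\Gamma_K\to\FF_p$, the symbol $fg$ denotes their pointwise product, while
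\[
(f\cup g)(\sigma,\tau)=f(\sigma)g(\tau),\qquad df(\sigma,\tau)=f(\sigma)+f(\tau)-f(\sigma\tau).
\]
For a place $v$ of a global field we fix a decomposition group $\Gamma_v$, and a subscript $v$ denotes restriction to $\Gamma_v$. When $\zeta_p\in K$, we use it to identify $\mu_p$ with $\FF_p$. Then $H^1(K,\FF_p)=K^\times/K^{\times p}$ and $H^2(K,\FF_p)=\Br(K)[p]$.

\section{Unipotent representations}\label{unipsec}
Fix a sequence of characters $\chi=(\chi_1,\dots,\chi_n)$. Let $U=U_{n+1}$ be the group of upper triangular unipotent matrices of size $n+1$ over $\FF_p$. Let $U^{(r)}$ be the subgroup of matrices whose $(i,j)$ entry is $0$ whenever $0<j-i<r$. Thus $U/U^{(2)}=\FF_p^n$, and $U^{(n)}$ is the centre of $U$.

\begin{defi}
A lift of $\chi$ (resp.\ a lift of $\chi$ modulo $U^{(r)}$) is a homomorphism from $\Gamma_K$ to $U$ (resp.\ to $U/U^{(r)}$) whose $(i,i+1)$ entry is $\chi_i$ for every $i$.
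\end{defi}

By a theorem of Dwyer \cite{D}, the Massey product of $\chi$ vanishes if and only if $\chi$ has a lift, and it is defined if and only if $\chi$ has a lift modulo $U^{(n)}$. We will use three elementary observations.
\begin{itemize}
\item Multiplying the $\chi_i$ by non-zero scalars does not affect the existence of lifts, since we may conjugate by a diagonal matrix.
\item A lift of $\chi$, or a lift modulo $U^{(r)}$, gives one for every subsequence of consecutive terms.
\item If $\chi_i=0$, then lifts of $(\chi_1,\dots,\chi_{i-1})$ and $(\chi_{i+1},\dots,\chi_n)$ give a block diagonal lift of $\chi$.
\end{itemize}

Suppose that $\rho$ is a lift of $\chi$ modulo $U^{(4)}$, and let $\phi_i$ be its $(i,i+2)$ entry. Matrix multiplication shows that
\begin{equation}\label{entries}
d\phi_i=-\chi_i\cup\chi_{i+1}\qquad\text{and}\qquad \chi_i\cup\phi_{i+1}+\phi_i\cup\chi_{i+2}\ \text{ is a coboundary}.
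\end{equation}

The commutator subgroup of $U^{(2)}$ is $U^{(4)}$. Put $B=U^{(2)}/U^{(4)}$. This is an $\FF_p$-vector space, with the $(i,i+2)$ entries $y_i$ and the $(i,i+3)$ entries $z_i$ as coordinates. Conjugation by a matrix with superdiagonal $(s_1,\dots,s_n)$ acts on $B$ by
\begin{equation}\label{conj}
y_i\longmapsto y_i,\qquad z_i\longmapsto z_i+s_iy_{i+1}-s_{i+2}y_i.
\end{equation}
We regard $B$ as a $\Gamma_K$-module through $\chi$.

\begin{thm}[Harpaz--Wittenberg \cite{HW2}]\label{HWdefined}
Let $K$ be a number field and $n\ge 3$. If the Massey product of $\chi$ is defined, then it vanishes.
\end{thm}

\section{Preliminary results}\label{prelimsec}
In this section $K$ is a global field of characteristic different from $p$. We use the following standard facts (see \cite[Chapters VII and VIII]{NSW}). If $v$ is finite and $\zeta_p\in K_v$, then $H^2(K_v,\FF_p)\simeq\FF_p$ and the cup product on $H^1(K_v,\FF_p)$ is a perfect pairing. If moreover $v\nmid p$, then the line of unramified characters is its own annihilator. Finally, a class in $\Br(K)$ is determined by its local invariants, and a finitely supported family of local classes comes from $\Br(K)$ if and only if its invariants add up to $0$.

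\subsection{Local lifts}
The first lemma is known (see \cite{MT2} and \cite{PSz}). We include its short proof.

\begin{lem}\label{local}
In Setup~\ref{basic}, an admissible sequence has a lift over every completion $K_v$.
\end{lem}
\begin{proof}
The archimedean places are complex, so let $v$ be finite. Using block diagonal lifts, we may assume that every $\chi_{i,v}$ is non-zero. Admissibility gives a lift modulo $U^{(3)}$. Suppose that we have a lift modulo $U^{(r+1)}$, with $2\le r<n$. The obstruction to lifting it modulo $U^{(r+2)}$ is a family of classes $o_1,\dots,o_{n-r}\in H^2(K_v,\FF_p)$. Adding a character $\epsilon_i$ to the $(i,i+r)$ entry, for each $i$, changes $o_i$ by $\chi_i\cup\epsilon_{i+1}+\epsilon_i\cup\chi_{i+r}$. Take $\epsilon_1=0$. Since the cup product is perfect and $\chi_{i,v}\ne 0$, we can choose $\epsilon_2,\epsilon_3,\dots$ in turn so that all the obstructions vanish.
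\end{proof}

\subsection{Auxiliary characters}

\begin{lem}\label{cores}
Let $b$ be a character of $\Gamma_K$, possibly zero, and let $w\nmid p$ be a finite place which splits completely in $M=K_b(\zeta_p)$. Then there is a character $c$, ramified at $w$, with $b\cup c=0$. Consequently, $\Gamma_K$ has two linearly independent characters with trivial cup product.
\end{lem}
\begin{proof}
Choose an element of $M^\times$ with valuation $1$ at one place above $w$ and valuation $0$ at the other places above $w$. Let $c$ be the corestriction of its Kummer character. Then $b\cup c=0$ by the projection formula. The character $c_w$ is a sum indexed by the places above $w$, in which exactly one term is ramified.

Applying this to the zero character gives a character $a\neq 0$. Applying it to $a$ gives a character which is orthogonal to $a$ and is ramified at a place where $a$ is trivial.
\end{proof}

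If $a,b$ are characters and $df=-a\cup b$, then
\begin{equation}\label{heis}
h=\begin{pmatrix}1&a&f\\0&1&b\\0&0&1\end{pmatrix}:\Gamma_K\longrightarrow U_3
\end{equation}
is a homomorphism. At a place $v$ with $a_v=0$, the function $f_v$ is a character.

\begin{lem}\label{central}
Suppose that $a,b$ are linearly independent and $df=-a\cup b$. Let $H/K$ be a finite abelian extension. Then there are infinitely many finite places $w$, split completely in $H$, such that $a_w=b_w=0$ and $f_w$ is a non-zero unramified character.
\end{lem}
\begin{proof}
Choose $s,t\in\Gamma_K$ at which $(a,b)$ takes the values $(1,0)$ and $(0,1)$. Their commutator acts trivially on $H$, and its image under $h$ is a non-trivial central element of $U_3$. Now apply the Chebotarev density theorem.
\end{proof}

\begin{lem}\label{oneprime}
In Setup~\ref{basic}, let $S$ be a finite non-empty set of places containing the archimedean places and those above $p$, and let a character $e_v$ of $\Gamma_v$ be given for each $v\in S$. There are a finite abelian extension $H/K$, unramified outside $S$, and an element $g\in\Gal(H/K)$ with the following property. For each place $w\notin S$ with Frobenius $g$, there is a character $c$ which is ramified at $w$, is unramified outside $S\cup\{w\}$, and satisfies $c_v=e_v$ for $v\in S$. If all the $e_v$ are zero, then $g=1$.
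\end{lem}
\begin{proof}
Put $W=\prod_{v\in S}K_v^{\times p}\times\prod_{v\notin S}\OO_v^\times$. Then $K^\times W$ is an open subgroup of finite index in the id\`ele group. Let $H$ be its class field. Let $x$ be an id\`ele whose component at $v\in S$ has Kummer character $e_v$ and whose other components are $1$. Let $g$ be the Artin symbol of $x^{-1}$. If $w$ has Frobenius $g$ and $\varpi_w$ is a uniformizer at $w$, then $x\varpi_w\in\gamma W$ for some $\gamma\in K^\times$. Take for $c$ the Kummer character of $\gamma$.
\end{proof}

\subsection{Products of characters}

\begin{lem}\label{poly}
Let $G$ be a profinite group, let $p$ be odd and let $k\le 3$. An element of $\Sym^kH^1(G,\FF_p)$ which is zero as a function on $G$ is zero.
\end{lem}
\begin{proof}
Any $d$ linearly independent characters map $G$ onto $\FF_p^d$. Since $k\le p$, distinct monomials of degree $k$ remain distinct when $X_i^p$ is replaced by $X_i$. The resulting monomials have degree less than $p$ in each variable, so they are linearly independent as functions on $\FF_p^d$.
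\end{proof}

\section{Splitting varieties}\label{splitsec}
Throughout this section we are in Setup~\ref{basic}, $K$ is a number field, and $\chi$ is a sequence of five non-zero characters. So $U=U_6$.

We use the splitting variety of P\'al and Schlank \cite{PSc}, as in \cite{HW2}. Embed the constant group $U$ in $\SL_N$ over $K$, for some $N$. The group $U/U^{(2)}$ acts on $\SL_N/U^{(2)}$ on the right. Let $V$ be the twist of $\SL_N/U^{(2)}$ by $\chi$, and let $X$ be a smooth compactification of $V$. A bar denotes base change to an algebraic closure.

For a field $L\supset K$, a point of $V(L)$ is a coset $gU^{(2)}$ such that $\sigma\mapsto g^{-1}\sigma(g)$ is a lift of $\chi|_{\Gamma_L}$. Every lift arises in this way, because $H^1(L,\SL_N)$ is trivial. So $\chi$ has a lift over $L$ if and only if $V(L)\ne\emptyset$.

\begin{thm}[{Harpaz--Wittenberg \cite[Th\'eor\`eme B]{HW1}}]\label{HWsuper}
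Consider a homogeneous space of $\SL_N$ over a number field, with finite geometric stabilizer. Suppose that the stabilizer has a filtration with cyclic quotients by normal subgroups which are stable under the outer Galois action. Then the rational points of any smooth compactification are dense in its Brauer--Manin set.
\end{thm}

This applies to $V$. Its geometric stabilizer is $U^{(2)}$, the outer Galois action comes from conjugation in $U$, and $U^{(2)}$ has a filtration by normal subgroups of the $p$-group $U$ with quotients of order $p$.

The Brauer groups of these varieties are studied for all $n$ in \cite{HW2}. We compute what we need directly. The argument for the first lemma works for any split extension of a bicyclic group by an abelian group; compare \cite{Ba}.

\begin{lem}\label{geom}
$\Br(\bar X)=0$.
\end{lem}
\begin{proof}
By Bogomolov's formula (see \cite[Theorem 7.1]{CTS}), $\Br(\bar X)$ is isomorphic to the group of classes in $H^2(U^{(2)},\QQ/\ZZ)$ which vanish on all abelian subgroups. Let $E$ be the central extension of $U^{(2)}$ given by such a class. Two elements of $E$ then commute as soon as their images do. As $\QQ/\ZZ$ is divisible, $E$ splits if $[E,E]\cap\QQ/\ZZ=0$.

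Let $M\subset U^{(2)}$ be the abelian normal subgroup of matrices whose two diagonal $3\times3$ blocks are the identity. The group $U^{(2)}$ is generated by $M$ and the two commuting elementary matrices in positions $(1,3)$ and $(4,6)$. Let $s,t\in E$ be lifts of these two matrices, and let $\widetilde M$ be the preimage of $M$. Then $s$ and $t$ commute and $\widetilde M$ is abelian. Writing $\widetilde M$ additively, we obtain
\[
[E,E]=(s-1)\widetilde M+(t-1)\widetilde M,\qquad [us,u't]=(s-1)u'-(t-1)u\quad(u,u'\in\widetilde M).
\]
So every element of $[E,E]$ is a single commutator. If it lies in $\QQ/\ZZ$, then it is the commutator of two elements with commuting images, and hence it is trivial.
\end{proof}

The invertible functions on $\bar V$ are constant, and $\Pic(\bar V)=\Hom(B,\mu_p)$, which we identify with the dual $B^*$. Lemma~\ref{geom} and the Hochschild--Serre spectral sequence for $V$ therefore give an injection
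\[
\Br(X)/\operatorname{im}\Br(K)\hookrightarrow H^1(K,B^*).
\]
We constrain its image by evaluating at tamely ramified local points, a method due to Harari \cite{Ha}.

\begin{lem}\label{tame}
Let $\xi:\Gamma_K\to B^*$ be a cocycle representing the image of some $\beta\in\Br(X)$. Let $\sigma\in\Gamma_K$, and suppose that $T\in U^{(2)}$ commutes with a matrix $F\in U$ whose superdiagonal is $\chi(\sigma)$. Then $\xi(\sigma)$ vanishes on the image of $T$ in $B$.
\end{lem}
\begin{proof}
Choose a finite Galois extension $L/K$ such that $\xi$ and $\chi$ factor through $\Gal(L/K)$. Since $X$ is proper, $\beta$ is identically zero on $X(K_v)$ for almost all $v$. By the Chebotarev density theorem, we can choose such a place $v\nmid p$, unramified in $L$, and a decomposition group $\Gamma_v$ containing a Frobenius element $\sigma_v$ with the same image as $\sigma$ in $\Gal(L/K)$. Let $\tau_v$ generate tame inertia.

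We have $(T-1)^3=0$, so $T^p=1$. The residue field at $v$ has order $1$ modulo $p$. Hence there are tamely ramified lifts $\rho,\rho'$ of $\chi_v$ with
\[
\rho(\sigma_v)=\rho'(\sigma_v)=F,\qquad \rho(\tau_v)=1,\qquad\rho'(\tau_v)=T.
\]
Let $P,P'\in V(K_v)$ be corresponding points. The point $P$ identifies $V_{K_v}$ with $\SL_N/J$, where $J$ is the twist of $U^{(2)}$ by $\rho$. Then $\SL_N/[J,J]\to V_{K_v}$ is a $B$-torsor whose type is the isomorphism $B^*\simeq\Pic(\bar V)$. Its fibre over $P$ is trivial, and its fibre over $P'$ has the class of the cocycle $\eta=\rho'\rho^{-1}\bmod U^{(4)}$. By \cite[Theorem 4.1.1]{Sk}, the restriction of $\beta$ to $V_{K_v}$ is, up to sign and a constant class, the cup product of $\xi_v$ with this torsor. Therefore
\[
\xi_v\cup\eta=\pm(\beta(P')-\beta(P))=0.
\]
As $\xi_v$ is unramified, this local cup product is zero if and only if $\xi(\sigma_v)$ vanishes on $\eta(\tau_v)$, which is the image of $T$.
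\end{proof}

\begin{defi}
A sequence of five non-zero characters is \emph{exceptional} if $\chi_2,\chi_3,\chi_4$ span a line, and $\FF_p\chi_1+\FF_p\chi_2$ and $\FF_p\chi_4+\FF_p\chi_5$ are the same $2$-dimensional space.
\end{defi}

\begin{prop}\label{brauer}
If $\chi$ is not exceptional, then $\Br(K)\to\Br(X)$ is surjective.
\end{prop}
\begin{proof}
Let $\xi$ be as in Lemma~\ref{tame}. We must show that it is a coboundary. In the coordinates of Section~\ref{unipsec}, write
\[
\xi(\sigma)=\sum_{i=1}^4\psi_i(\sigma)y_i+\sum_{i=1}^3x_i(\sigma)z_i.
\]
The $x_i$ are characters, because $\Gamma_K$ acts trivially on $U^{(3)}/U^{(4)}$. For $\sigma\in\Gamma_K$, let $A$ be the matrix with superdiagonal $\chi(\sigma)$ and all other entries zero. Below we omit $\sigma$ from the values of characters.

\emph{Step 1: the $x_i$ are zero.} The matrix $T=1+A^2$ commutes with $F=1+A$, and it has $y_i=\chi_i\chi_{i+1}$. For any $u\in U$, the matrix $uFu^{-1}$ also has superdiagonal $\chi(\sigma)$. So Lemma~\ref{tame} applies to both $T$ and $uTu^{-1}$. Subtracting and using \eqref{conj}, we get
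\[
\sum_{i=1}^3x_i\,(s_iy_{i+1}-s_{i+2}y_i)=0\qquad\text{for all }(s_1,\dots,s_5)\in\FF_p^5.
\]
The coefficients of $s_1$, $s_2$ and $s_5$ show that the functions $x_1\chi_2\chi_3$, $x_2\chi_3\chi_4$ and $x_3\chi_3\chi_4$ are zero. Hence $x_1=x_2=x_3=0$ by Lemma~\ref{poly}.

It follows that $\xi$ takes values in a trivial submodule of $B^*$, so the $\psi_i$ are characters. By \eqref{conj}, the following values of $(\psi_1,\psi_2,\psi_3,\psi_4)$ are coboundaries:
\begin{equation}\label{cobs}
(-\chi_3,\chi_1,0,0),\qquad(0,-\chi_4,\chi_2,0),\qquad(0,0,-\chi_5,\chi_3).
\end{equation}
Suppose that $y\in\FF_p^4$ satisfies, at $\sigma$, the equations
\begin{equation}\label{linear}
\chi_1y_2=\chi_3y_1,\qquad\chi_2y_3=\chi_4y_2,\qquad\chi_3y_4=\chi_5y_3.
\end{equation}
Then the matrix $Y$ with $(i,i+2)$ entry $y_i$ and all other entries zero commutes with $A$. Lemma~\ref{tame}, applied to $1+Y$, gives $\sum_i\psi_i(\sigma)y_i=0$.

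\emph{Step 2: the outer terms.} If $\chi_3(\sigma)=0$, then $(1,0,0,0)$ and $(0,0,0,1)$ satisfy \eqref{linear}. So $\psi_1$ and $\psi_4$ vanish on $\ker\chi_3$, and they are multiples of $\chi_3$. By \eqref{cobs}, we may assume that $\psi_1=\psi_4=0$. The solution $y_i=\chi_i\chi_{i+1}$ now shows that the function $\chi_3(\chi_2\psi_2+\chi_4\psi_3)$ is zero. By Lemma~\ref{poly},
\[
\chi_2\psi_2+\chi_4\psi_3=0\quad\text{in }\Sym^2H^1(K,\FF_p).
\]
If $\chi_2$ and $\chi_4$ are linearly independent, then $(\psi_2,\psi_3)$ is a multiple of $(-\chi_4,\chi_2)$, and we are done.

\emph{Step 3: the middle terms.} Suppose that $\chi_2$ and $\chi_4$ span a line $\FF_pa$. Then $\psi_3$ is a non-zero scalar times $\psi_2$, and $\xi$ is a coboundary if $\psi_2\in\FF_pa$. For $\sigma\in\ker a$, the vector $(\chi_1,\chi_3,0,0)$ satisfies \eqref{linear}. So $\chi_3\psi_2$ is zero on $\ker a$. If $\chi_3\notin\FF_pa$, then Lemma~\ref{poly}, applied to $\ker a$, gives $\psi_2\in\FF_pa$.

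Finally, suppose that $\chi_3\in\FF_pa$. Then $(0,1,0,0)$ satisfies \eqref{linear} on $\ker a\cap\ker\chi_1$, and $(0,0,1,0)$ satisfies it on $\ker a\cap\ker\chi_5$. Hence $\psi_2$ lies in both $\FF_pa+\FF_p\chi_1$ and $\FF_pa+\FF_p\chi_5$. Since $\chi$ is not exceptional, these two spaces meet in $\FF_pa$.
\end{proof}

\section{Main results}\label{mainsec}
We begin with the two counterexamples. Note that $a\cup a=0$ for every character $a$ when $p$ is odd.

\begin{thm}\label{six}
In Setup~\ref{basic}, let $a,b$ be linearly independent characters with $a\cup b=0$. Then there are infinitely many characters $c$ such that $(c,b,a,a,b,c)$ is admissible and has no lift modulo $U^{(4)}$.
\end{thm}
\begin{proof}
Choose $f$ with $df=-a\cup b$. Let $S$ be a finite non-empty set of places containing the archimedean places, those above $p$, and those where the homomorphism \eqref{heis} is ramified. By Lemmas~\ref{central} and~\ref{oneprime}, there are infinitely many places $w\notin S$, each with a character $c$, such that:
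\begin{itemize}
\item $a_w=b_w=0$, and $f_w$ is a non-zero unramified character;
\item $c$ is ramified at $w$ and nowhere else, and $c_v=0$ for all $v\in S$.
\end{itemize}
The class $c\cup b$ vanishes at the places of $S$ because $c$ does, at $w$ because $b$ does, and elsewhere because both characters are unramified. So $c\cup b=0$ and the sequence is admissible.

Suppose that it has a lift $\rho$ modulo $U^{(4)}$. By \eqref{entries}, $d\phi_4=-a\cup b$ and $d\phi_2=-b\cup a$. We also have $d(ab)=-a\cup b-b\cup a$. Therefore
\[
\theta=\phi_4-\phi_2-2f+ab
\]
is a character of $\Gamma_K$. We compute $(c\cup\theta)_v$ at every place. It is zero for $v\in S$.

Suppose that $v\notin S$ and $a_v=0$. Then $\phi_2$, $\phi_4$ and $f$ restrict to characters of $\Gamma_v$. By \eqref{entries} for $i=1$ and $i=4$, the cochains $c\cup\phi_2+\phi_1\cup a$ and $a\cup\phi_5+\phi_4\cup c$ are coboundaries. So $c_v$ has trivial cup product with both $\phi_{2,v}$ and $\phi_{4,v}$, and
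\[
(c\cup\theta)_v=-2\,c_v\cup f_v.
\]
This is zero for $v\ne w$, since both characters are unramified. It is non-zero for $v=w$, since $p$ is odd, $c_w$ is ramified, and $f_w$ is non-zero and unramified.

Suppose that $v\notin S$ and $a_v\ne0$. Then $v\ne w$, so $a$, $b$ and $c$ are unramified at $v$. Let $\sigma\in\Gamma_v$ be a Frobenius element and let $\tau$ be in the inertia group. The image of inertia under $\rho$ lies in the $\FF_p$-vector space $B$, so $\rho_v$ is tamely ramified. As the residue field has order $1$ modulo $p$, the elements $\rho(\sigma)$ and $\rho(\tau)$ commute. By \eqref{conj} for $i=2$ and $i=3$,
\[
a(\sigma)\phi_2(\tau)=b(\sigma)\phi_3(\tau)=a(\sigma)\phi_4(\tau).
\]
Since $a(\sigma)\neq 0$ and $f(\tau)=a(\tau)=0$, we get $\theta(\tau)=0$. So $\theta$ is unramified at $v$, and $(c\cup\theta)_v=0$.

Thus $c\cup\theta\in\Br(K)$ has exactly one non-zero local invariant, which is impossible.
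\end{proof}

\begin{thm}\label{five}
In Setup~\ref{basic}, suppose that $p=3$ and that $K$ has no primitive ninth root of unity. Then there is an admissible sequence $(c,a,a,a,c)$ with no lift modulo $U^{(4)}$.
\end{thm}
\begin{proof}
By the Chebotarev density theorem, there is a finite place $v_1\nmid 3$ whose residue field has order not congruent to $1$ modulo $9$. Let $a$ be a character ramified at $v_1$. Let $S$ consist of the archimedean places, those above $3$, and those where $a$ is ramified. By Lemma~\ref{oneprime}, there are a place $w\notin S$ and a character $c$, ramified at $w$ and unramified outside $S\cup\{w\}$, such that
\[
c_{v_1}=a_{v_1}\qquad\text{and}\qquad c_v=0\quad\text{for }v\in S\setminus\{v_1\}.
\]
The class $a\cup c$ vanishes at every place other than $w$. By reciprocity it vanishes at $w$ too. So $a\cup c=0$, and the sequence is admissible. Since $a$ is unramified at $w$ and $c$ is ramified there, we also get $a_w=0$.

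Put $f=a^2/2$, so that $df=-a\cup a$. Let $\kappa$ be the class of $a\cup f+f\cup a$. It is the pullback under $a$ of the cocycle $k(s,t)=(st^2+s^2t)/2$ on $\ZZ/3\ZZ$. We have $k(0,1)+k(1,1)+k(2,1)=1$, so $k$ defines the extension $\ZZ/9\ZZ$. Hence $\kappa_v=0$ if and only if $a_v$ lifts to $\ZZ/9\ZZ$. This is the case for $v\notin S$. It is not the case for $v=v_1$, because a lift would have inertia of order $9$.

Suppose that the sequence has a lift modulo $U^{(4)}$. Then $\phi_2-f$ and $\phi_3-f$ are characters, and so is $\theta=\phi_3-\phi_2$. By \eqref{entries} for $i=2$, the cochain $a\cup\phi_3+\phi_2\cup a$ is a coboundary. This says that
\[
a\cup\theta=-\kappa.
\]
Therefore $(c\cup\theta)_{v_1}=-\kappa_{v_1}\ne0$. At the other places of $S$ we have $c_v=0$. If $v\notin S$ and $a_v\ne0$, then $v\ne w$, so $c_v$ is unramified and is a multiple of $a_v$. Then $(c\cup\theta)_v$ is a multiple of $\kappa_v=0$. If $a_v=0$, then \eqref{entries} for $i=1$ and $i=3$ shows that $c_v$ has trivial cup product with $\phi_{2,v}$ and $\phi_{3,v}$, so again $(c\cup\theta)_v=0$. This contradicts reciprocity.
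\end{proof}

\begin{rem}\label{example}
Let $K=\QQ(\zeta_3)$, and let $a$ and $c$ be the Kummer characters of $10$ and $55$. The primes $2$, $5$ and $11$ are inert in $K$, and $25\not\equiv1\pmod 9$. The number $55$ is a cube in $\QQ_2$ and in $\QQ_3$, and $55/10$ is a cube in $\QQ_5$. So the proof of Theorem~\ref{five} applies with $v_1=5$ and $w=11$.
\end{rem}

We turn to the positive results.

\begin{thm}\label{positive}
In Setup~\ref{basic}, let $K$ be a number field and let $\chi$ be an admissible sequence of length at most $5$. If $p=3$ and $\chi$ is exceptional, assume that $K$ contains a primitive ninth root of unity. Then $\chi$ has a lift.
\end{thm}
\begin{proof}
\emph{Case 1: $\chi$ consists of five non-zero characters and is not exceptional.} By Lemma~\ref{local}, $V(K_v)\ne\emptyset$ for every $v$. By Proposition~\ref{brauer} and Theorem~\ref{HWsuper}, $X(K)$ is dense in $\prod_vX(K_v)$. As $V$ is open in $X$, it has a rational point.

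\emph{Case 2: $\chi$ has length at most $4$, or it has a zero term.} Using block diagonal lifts, we may assume that $\chi$ consists of at most four non-zero characters. Repeat its last term until the length is $5$. The new sequence is admissible, and it is not exceptional because its last two terms are equal. So Case~1 applies.

\emph{Case 3: $\chi$ is exceptional.} After rescaling, $\chi=(c,a,a,a,c')$, where $a$ and $c$ are linearly independent and $c'\in\FF_pa+\FF_pc$. Put $q=p$ if $p\ge5$, and $q=9$ if $p=3$. Then $q\ge 5$ and $K$ contains a primitive $q$-th root of unity. Let $\alpha,\gamma\in K^\times$ have Kummer characters $a,c$. We claim that they can be chosen so that the cyclic algebra $(\alpha,\gamma)_q$ is split.

For $q=p$ this follows from $a\cup c=0$. For $q=9$ it is a lifting statement of the kind proved by Khare and Larsen \cite{KL}, and we argue as follows. The class $\delta=(\alpha,\gamma)_9$ satisfies $3\delta=(\alpha,\gamma)_3=0$. It vanishes at every place where both $\alpha$ and $\gamma$ are cubes. Choose a place $v_0$ where neither is a cube. Let $\delta_1\in\Br(K)[3]$ be the class which agrees with $\delta$ at the places $v\ne v_0$ with $a_v\ne0$ and is zero at the places with $a_v=0$; its invariant at $v_0$ is fixed by reciprocity. Then $\delta_1$ is split by $K_a$. The class $\delta-\delta_1$ is supported at places with $c_v\ne0$, so it is split by $K_c$. Hence $\delta=(\alpha,s)_3+(r,\gamma)_3$ for some $r,s\in K^\times$. Then $(\alpha r^{-3},\gamma s^{-3})_9=0$, which proves the claim.

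So $\gamma$ is a norm from the cyclic extension $L=K(\alpha^{1/q})$ of degree $q$, and $c$ is a corestriction from $L$. Let $\tilde a:\Gamma_K\to\ZZ/q\ZZ$ be a homomorphism which cuts out $L$ and reduces to $a$. We use quotients of the group ring of $\Gal(L/K)$ to build a defining system, as in Sharifi's work \cite{Sh}. For $k\le q$, let $R_k=\FF_p[t]/(t^k)$, with $\sigma$ acting as multiplication by $(1+t)^{\tilde a(\sigma)}$. In the basis $t^3,t^2,t,1$, the module $R_4$ is a lift of $(a,a,a)$.

We have $R_q\simeq\FF_p[\Gal(L/K)]$, and Shapiro's lemma identifies $H^1(K,R_q)\to H^1(K,\FF_p)$ with corestriction. So $c$ is in the image of $H^1(K,R_4)\to H^1(K,\FF_p)$. The character $a$ is in this image too, as it comes from the cocycle $\sigma\mapsto((1+t)^{\tilde a(\sigma)}-1)/t$ with values in $R_{q-1}$. Hence $c'$ is in the image. The corresponding extension of $\FF_p$ by $R_4$ is a lift of $(a,a,a,c')$ with upper left block $R_4$.

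The dual $R_4^*$ is again a single Jordan block of size $4$ for $\Gal(L/K)$, so it is isomorphic to $R_4$. Thus $c$ is also in the image of the map $H^1(K,R_4^*)\to H^1(K,\FF_p)$ given by evaluation at $t^3$. The corresponding extension of $R_4$ by $\FF_p$ is a lift of $(c,a,a,a)$ with lower right block $R_4$. These two lifts agree on their common $4\times4$ block, so together they form a lift of $\chi$ modulo the centre of $U_6$. The Massey product is therefore defined, and it vanishes by Theorem~\ref{HWdefined}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
For $m=1$ we use \cite{MMRT}. Suppose that $m>1$, so that we are in Setup~\ref{basic}. Theorem~\ref{positive} gives the strong property for $n\le4$, and also for $n=5$ when $m>3$. If $n\geq 4$, a sequence whose Massey product is defined has a lift modulo $U^{(4)}$. So the property fails for $n=5$ and $m=3$ by Theorem~\ref{five}, and it fails for $n=6$ by Lemma~\ref{cores} and Theorem~\ref{six}. For $n>6$, repeat the last term of the sequence in Theorem~\ref{six}. The result is admissible and has no lift modulo $U^{(4)}$.
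\end{proof}

\begin{proof}[Proof of Corollary~\ref{corb}]
By Theorem~\ref{thma}, it suffices to show that the strong $6$-fold property fails when $F$ has transcendence degree $d\ge1$ over $\QQ$. Write $F$ as the function field of a smooth integral affine $\QQ$-scheme. A regular function which is transcendental over $\QQ$ takes all but finitely many algebraic values, and so it takes a value in $\zeta_p+\ZZ$. Hence there is a closed point whose residue field $K$ contains $\zeta_p$. Let $\OO$ be its local ring, and take characters $a,b,c$ of $\Gamma_K$ as in Theorem~\ref{six}.

Let $\OO'$ be a finite \'etale $\OO$-algebra which is also a $\QQ(\zeta_p)$-algebra. Since $\OO'$ is semilocal, Kummer theory shows that $H^1(\OO',\FF_p)\to H^1(\OO'\otimes_\OO K,\FF_p)$ is surjective. This map commutes with corestriction. Take first $\OO'=\OO\otimes_\QQ\QQ(\zeta_p)$, whose fibre is a product of copies of $K$. We find that $b$ lifts to a class $\tilde b\in H^1(\OO,\FF_p)$. Let $\OO_{\tilde b}$ be the corresponding cyclic cover, and take next $\OO'=\OO_{\tilde b}\otimes_\QQ\QQ(\zeta_p)$, whose fibre is a product of copies of $K_b$. As $a\cup b=c\cup b=0$, both $a$ and $c$ are corestrictions from $K_b$. So they lift to classes $\tilde a,\tilde c$ which are corestrictions from $\OO'$. By the projection formula, $(\tilde c,\tilde b,\tilde a,\tilde a,\tilde b,\tilde c)$ is admissible over $F$.

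The completion of $\OO$ is isomorphic to $K[[t_1,\dots,t_d]]$. So $F$ embeds in the field of iterated Puiseux series in $t_1,\dots,t_d$ over $K$, whose absolute Galois group is $\Gamma_K$. The resulting map $\Gamma_K\to\Gamma_F$ pulls $\tilde a,\tilde b,\tilde c$ back to $a,b,c$. A lift over $F$ would therefore contradict Theorem~\ref{six}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmc}]
Suppose that $C^*(\Gamma_K,\FF_p)$ is formal. Then there is an $A_\infty$-quasi-isomorphism $(f_1,f_2,\dots)$ from $H^*(K,\FF_p)$, with trivial higher products, to $C^*(\Gamma_K,\FF_p)$, and we may assume that it induces the identity on cohomology (see \cite{Ke}). There are no non-zero coboundaries in degree $1$, so $f_1$ is the identity on characters. Let $a,b,c$ be characters with $a\cup b=b\cup c=0$ in cohomology. The $A_\infty$-identities in arities $2$ and $3$ say that $df_2(a,b)=\pm\,a\cup b$ and that
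\begin{equation}\label{formal}
f_2(a,b)\cup c\pm a\cup f_2(b,c)\quad\text{is a coboundary}.
\end{equation}
Here the cochain $f_2(a,b)$ does not depend on $c$.

By Lemma~\ref{cores}, we can fix linearly independent $a,b$ with $a\cup b=0$. Apply Lemma~\ref{central} with $f=\pm f_2(a,b)$ and $H=K(\zeta_p)$. We get a finite place $w\nmid p$ which splits completely in $K_b(\zeta_p)$, such that $a_w=0$ and $f_w$ is a non-zero unramified character. By Lemma~\ref{cores}, there is a character $c$, ramified at $w$, with $b\cup c=0$. Restricting \eqref{formal} to $\Gamma_w$ gives $f_w\cup c_w=0$. This is false, because $\zeta_p\in K_w$ and the annihilator of $f_w$ consists of unramified characters.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} F. Amano, Y. Mizusawa and M. Morishita,
\emph{On mod $3$ triple Milnor invariants and triple cubic residue symbols in the Eisenstein number field,}
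Res. Number Theory 4 (2018).

\bibitem{Ba} J. Barge,
\emph{Cohomologie des groupes et corps d'invariants multiplicatifs,}
Math. Ann. 283 (1989), 519--528.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc,
\emph{The rationality problem for fields of invariants under linear algebraic groups (with special regards to the Brauer group),}
Algebraic groups and homogeneous spaces, 113--186, Tata Inst. Fund. Res., Mumbai, 2007.

\bibitem{D} W. G. Dwyer,
\emph{Homology, Massey products and maps between groups,}
J. Pure Appl. Algebra 6 (1975), 177--190.

\bibitem{GMT} P. Guillot, J. Min\'a\v{c} and A. Topaz,
\emph{Four-fold Massey products in Galois cohomology,} with an appendix by O. Wittenberg,
Compos. Math. 154 (2018), 1921--1959.

\bibitem{Ha} D. Harari,
\emph{Quelques propri\'et\'es d'approximation reli\'ees \`a la cohomologie galoisienne d'un groupe alg\'ebrique fini,}
Bull. Soc. Math. France 135 (2007), 549--564.

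\bibitem{HW1} Y. Harpaz and O. Wittenberg,
\emph{Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse,}
J. Amer. Math. Soc. 33 (2020), 775--805.

\bibitem{HW2} Y. Harpaz and O. Wittenberg,
\emph{The Massey vanishing conjecture for number fields,}
Duke Math. J. 172 (2023), 1--41.

\bibitem{HoW} M. Hopkins and K. Wickelgren,
\emph{Splitting varieties for triple Massey products,}
J. Pure Appl. Algebra 219 (2015), 1304--1319.

\bibitem{Ke} B. Keller,
\emph{Introduction to $A$-infinity algebras and modules,}
Homology Homotopy Appl. 3 (2001), 1--35.

\bibitem{KL} C. Khare and M. Larsen,
\emph{Liftable groups, negligible cohomology and Heisenberg representations,}
Preprint, 2020.

\bibitem{MMRT} C. Maire, J. Min\'a\v{c}, R. Ramakrishna and N. D. T\^an,
\emph{On the strong Massey property for number fields,}
Preprint, 2024.

\bibitem{MS} A. Merkurjev and F. Scavia,
\emph{Non-formality of Galois cohomology modulo all primes,}
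Compos. Math. 161 (2025).

\bibitem{MT1} J. Min\'a\v{c} and N. D. T\^an,
\emph{Triple Massey products and Galois theory,}
J. Eur. Math. Soc. 19 (2017), 255--284.

\bibitem{MT2} J. Min\'a\v{c} and N. D. T\^an,
\emph{Counting Galois $\mathbb{U}_4(\FF_p)$-extensions using Massey products,}
J. Number Theory 176 (2017), 76--112.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg,
\emph{Cohomology of number fields,}
second edition, Springer-Verlag, Berlin, 2008.

\bibitem{PSc} A. P\'al and T. Schlank,
\emph{The Brauer--Manin obstruction to the local-global principle for the embedding problem,}
Int. J. Number Theory 18 (2022).

\bibitem{PSz} A. P\'al and E. Szab\'o,
\emph{The strong Massey vanishing conjecture for fields with virtual cohomological dimension at most $1$,}
Preprint, 2018.

\bibitem{P} L. Positselski,
\emph{Koszulity of cohomology $=$ $K(\pi,1)$-ness $+$ quasi-formality,}
J. Algebra 483 (2017), 188--229.

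\bibitem{R} L. R\'edei,
\emph{Ein neues zahlentheoretisches Symbol mit Anwendungen auf die Theorie der quadratischen Zahlk\"orper. I,}
J. Reine Angew. Math. 180 (1939), 1--43.

\bibitem{Sh} R. Sharifi,
\emph{Massey products and ideal class groups,}
J. Reine Angew. Math. 603 (2007), 1--33.

\bibitem{Sk} A. Skorobogatov,
\emph{Torsors and rational points,}
Cambridge Tracts in Mathematics, 144, Cambridge Univ. Press, Cambridge, 2001.

\end{thebibliography}
\end{document}
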